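# Quantum Chaos: The Autocorrelation Law for Reduced Density Matrix Fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nag, Ghosh and Lahiri proposed, on numerical evidence, that the autocorrelation of the entropy of a subsystem indicates quantum chaos. We derive this autocorrelation for two large subsystems of comparable dimension. For the linear entropy, the von Neumann entropy and every moment of the reduced density matrix, it is an explicit series in the operator Schmidt moments of the propagator. The law holds for every unitary dynamics on averaging over states. For non-resonant spectra it holds along single typical trajectories, and these may start from product states if the eigenstates are entangled. No random matrix or eigenstate thermalisation hypothesis is made. For weakly coupled kicked maps we deduce exponential decay when both classical maps are Anosov, and at most power-law decay when one is a free rotor. Level repulsion, by contrast, has no effect at fixed lag.

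## 1. Introduction

A closed quantum system with a discrete spectrum evolves quasiperiodically, so dynamical signs of chaos are often sought in its subsystems. Nag, Ghosh and Lahiri [1] followed the entropy of the reduced density matrix (RDM) in coupled rotors, coupled Harper systems and random Hamiltonians. They saw its autocorrelation fall faster in the chaotic cases, and gave a qualitative explanation in terms of Wigner level statistics and extended eigenvectors. Zhang, Kim and Huse [2] later measured the same autocorrelation in spin chains and interpreted it by a scaling argument.

The *size* of these fluctuations is now well studied. There are general equilibration bounds [3], tail bounds [4] and an exact variance for random states [5]. Lim, Lou and Tian [6] obtained concentration estimates and variance scalings by treating the dynamical phases as random (see also [7]).

Their *time dependence* is less well understood. For a linear observable, Srednicki [8] used the eigenstate thermalisation hypothesis (ETH) to relate it to a thermal correlation function. Senese and Calabrese [9] have recently proposed an ETH ansatz for the two-replica operator that measures the purity. Its spectral function is tied to the operator entanglement, which gives the mean purity after a quench [10].

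Here we prove a formula for the autocorrelation at every lag, with its prefactor, for deterministic dynamics. It includes the von Neumann entropy, which is not an observable on any finite number of replicas. To our knowledge no such formula has been established before.

Section 2 states the results and Section 3 applies them to coupled systems. Sections 4 and 5 contain the proofs. Section 6 treats hybrid Hamiltonians and Section 7 concludes.

## 2. Basic Approach

Let subsystems A and B have dimensions $m\le n$. Put $N=mn$ and $c=m/n$. In asymptotic statements $c\ge c_0$ for a fixed $c_0>0$. We write $\langle X,Z\rangle=\mathrm{Tr}\,X^\dagger Z$, with norm $\|\cdot\|_2$.

The propagator is $U_t=\sum_a e^{-iE_at}|a\rangle\langle a|$, with integer $t$ for a kicked system. The spectrum is *non-resonant* if $\sum_a l_aE_a\neq0$ for all integers $l_a$ that sum to zero and do not all vanish. For kicked systems this is read modulo $2\pi$.

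For an initial state $\psi_0$, let $\rho(t)$ be the RDM of A, and set
$$w_a=N|\langle a|\psi_0\rangle|^2,\qquad \omega=\frac1N\sum_a w_a|a\rangle\langle a|.$$
The entropies are $S_L=1-\mathrm{Tr}\rho^2$ and $S_{VN}=-\mathrm{Tr}\rho\ln\rho$. The autocorrelation of a time series $X$ is
$$C_X(t)=\overline{X(s)X(s+t)}-\overline{X(s)}^{\,2},$$
where the bar is the infinite time average over $s$.

An operator $K$ has elements $K_{ij,i'j'}$, with $i,i'$ in A and $j,j'$ in B. Rearrange them as $(K^R)_{ii',jj'}=(K^\Gamma)_{ij',i'j}=K_{ij,i'j'}$, and define
$$r_k(K)=N^{-k}\left[\mathrm{Tr}(K^RK^{R\dagger})^k+\mathrm{Tr}(K^\Gamma K^{\Gamma\dagger})^k\right].\tag{1}$$
For a unitary, the first term is the sum of the $k$th powers of its operator Schmidt weights. The second is the analogous sum for its partial transpose. Both sets of weights sum to one, so $0\le r_k\le r_2\le2$ for $k\ge2$.

In general $r_k^{1/2k}$ is the Schatten $2k$-norm of $(K^R\oplus K^\Gamma)/\sqrt N$. Hence, for $k\ge2$,
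$$\left|r_k(K)^{1/2k}-r_k(K')^{1/2k}\right|\le r_2(K-K')^{1/4}\le\sqrt{2/N}\,\|K-K'\|_2 .\tag{2}$$

Finally, for a real function $f$, let
$$\hat f_k=\frac1\pi\int_0^\pi f(1+c+2\sqrt c\cos\varphi)\cos k\varphi\,d\varphi .$$

**Theorem 1 (one trajectory).** *Fix $b,\delta>0$. Suppose that the spectrum is non-resonant, and that $\psi_0$ and the lag $t$ satisfy*
$$\max_a w_a\le b(\ln N)^2,\qquad r_2\big((N\omega-1)U_s\big)\le N^{-\delta}\quad\text{for }s\in\{0,t\}.\tag{3}$$
*Let $X=\mathrm{Tr}f(m\rho)$, where $f$ is a fixed polynomial or $f(x)=x\ln x$. Then*
$$C_X(t)=\sum_{k\ge2}k\,\hat f_k^{\,2}\,r_k(U_t)+O(\eta_N).\tag{4}$$
*For polynomials $\eta_N=N^{-\gamma}$, with $\gamma=\gamma(\delta)>0$. For $x\ln x$, $\eta_N=(\ln N)^{-1/8}$. The implied constant depends only on $c_0,b,\delta,f$.*

For $f=x^2$ we have $\hat f_2=c$. For $f=x\ln x$, multiply the series $\ln x=2\sum_{k\ge1}(-1)^{k-1}c^{k/2}\cos(k\varphi)/k$ by $x=1+c+2\sqrt c\cos\varphi$. This gives
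$$\hat f_k=\frac{(-1)^kc^{k/2}}{k}\Big(\frac1{k-1}-\frac c{k+1}\Big),\qquad k\ge2 .$$
Thus (4) contains the two laws
$$\boxed{N^2C_{S_L}(t)=2\,r_2(U_t)+O(N^{-\gamma})}\tag{5}$$
$$\boxed{n^2C_{S_{VN}}(t)=\sum_{k\ge2}g_k\,r_k(U_t)+O\big((\ln N)^{-1/8}\big),\qquad g_k=\frac{c^{k-2}}k\Big(\frac1{k-1}-\frac c{k+1}\Big)^2}\tag{6}$$
Collecting powers of $c$ gives $\sum g_k=\frac12-\frac c4$, and $g_2$ is at least $\frac89$ of this sum. So, to leading order, the normalised autocorrelation of $S_L$ is $r_2$, and that of $S_{VN}$ lies between $\frac89r_2$ and $r_2$.

Condition (3) is typical. Let $\epsilon_a$ be the purity of the RDM of $|a\rangle$, and let $\bar\epsilon=N^{-1}\sum_a\epsilon_a$.

**Theorem 2 (typical initial states).** *For each lag $t$, condition (3) holds with an absolute constant $b$ and with probability $1-O(N^{-\delta})$, uniformly in $t$ and in the dynamics, in each of these cases:*

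*(a) $\psi_0$ is Haar random and $\delta=1/8$;*

*(b) $\psi_0$ is a product of independent Haar random states of A and B, and $\bar\epsilon\le N^{-4\delta}$.*

Averaging over states removes every hypothesis on the dynamics.

**Theorem 3 (arbitrary dynamics).** *Let $U$ be any unitary and let $\psi$ be Haar random. Then, uniformly in $U$,*
$$n^2\,\mathrm{Cov}\big(S_{VN}(\psi),S_{VN}(U\psi)\big)=\sum_{k\ge2}g_k\,r_k(U)+O\big((\ln N)^{-1/8}\big).\tag{7}$$
*Moreover, exactly and for all $m,n$,*
$$\mathrm{Cov}\big(S_L(\psi),S_L(U\psi)\big)=\frac{2\left[N r_2(U)-(m+n)^2/(N+1)\right]}{(N+1)(N+2)(N+3)}.\tag{8}$$

## 3. Coupled Kicked Maps and Coupled Harper Systems

We now evaluate or bound $r_k$ for two kinds of system. The conclusions apply to the state-averaged autocorrelation by Theorem 3, and to single trajectories whenever Theorem 1 applies.

### 3.1 Coupled kicked maps

Take $m=n$. Let $U_A,U_B$ quantise smooth area-preserving maps $\Phi_A,\Phi_B$ of the unit torus. Let $\mathsf F,\mathsf G$ be uniformly bounded Hermitian quantisations of smooth real functions $F,G$. Consider
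$$U=(U_A\otimes U_B)\,e^{-i\lambda\,\mathsf F\otimes\mathsf G}$$
with $\lambda$ fixed, which means a coupling of order $\hbar$.

Write $\mathsf F_s=U_A^{-s}\mathsf FU_A^s$ and $x_s=\Phi_A^s x$, and define $\mathsf G_s$ and $y_s$ likewise. We assume only that
$$m^{-1}\mathrm{Tr}(\mathsf F_{s_1}\cdots\mathsf F_{s_l})\to\int F(x_{s_1})\cdots F(x_{s_l})\,dx\qquad(m\to\infty),\tag{9}$$
and the same for $\mathsf G$. For quantised kicked rotors and cat maps this follows from Egorov's theorem [11].

**Proposition 1.** *At fixed $t\ge1$, $r_2(U^t)$ converges as $m\to\infty$ to*
$$R(t)=\iint dx\,dx'\,\Big|\int dy\;e^{-i\lambda\sum_{s=0}^{t-1}[F(x_s)-F(x'_s)]G(y_s)}\Big|^2 .\tag{10}$$

*(i) Let $\Lambda_t$ be the largest Lipschitz constant of $\Phi_A^s$ for $0\le s<t$. Then $R(t)\ge\mathrm{const}\,(t\Lambda_t)^{-2}$. The same holds with $\Phi_B$.*

*(ii) Let both maps be Anosov, and let $F,G$ be non-constant, with classical autocovariances $\mathcal C_F,\mathcal C_G$. For small $\lambda\neq0$,*
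$$-\lim_{t\to\infty}\frac{\ln R(t)}t=2\lambda^2\sum_{s\in\mathbb Z}\mathcal C_F(s)\,\mathcal C_G(s)+O(\lambda^3)>0 .$$

*Proof.* Local unitaries do not change $r_k$. We may therefore replace $U^t$ by the ordered product of the factors $e^{-i\lambda\mathsf F_s\otimes\mathsf G_s}$. Expand it in powers of $\lambda$ as $\sum_\mu A_\mu\otimes B_\mu$. This series converges absolutely in operator norm, uniformly in $m$.

Its partial transpose is then bounded, so the second term of (1) is $O(N^{1-k})$. The first term is a series of products of normalised traces of $A_\mu^\dagger A_\nu$ and $B_\mu^\dagger B_\nu$. By (9) and dominated convergence, it tends to $\mathrm{Tr}(\mathcal K\mathcal K^\dagger)^k$, where $\mathcal K$ has integral kernel $\exp[-i\lambda\sum_sF(x_s)G(y_s)]$. For $k=2$ this is (10).

(i) If $|x-x'|\le\mathrm{const}/(t\Lambda_t)$, the phase in (10) is at most $1$ in modulus for every $y$. The inner integral then has modulus at least $\cos1$. Integrate over these pairs. The trace is symmetric in A and B.

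(ii) We have $R(t)=\int\exp(-i\lambda\sum_s\Xi\circ\Psi^s)$. Here $\Psi=\Phi_A\times\Phi_A\times\Phi_B\times\Phi_B$ is a mixing Anosov map, and $\Xi=[F(x)-F(x')][G(y)-G(y')]$ is smooth with mean zero.

For such a pair and small $\lambda$, the Nagaev–Guivarc'h theorem [12] says that this integral equals $\alpha(\lambda)\zeta(\lambda)^t+O(\xi^t)$. Here $\xi<1$ is fixed, $\alpha\to1$ as $\lambda\to0$, and
$$\zeta=1-\tfrac12\sigma^2\lambda^2+O(\lambda^3),\qquad\sigma^2=\sum_{s\in\mathbb Z}\int\Xi\cdot\Xi\circ\Psi^s .$$
In our case $\sigma^2=4\sum_s\mathcal C_F(s)\mathcal C_G(s)$. Correlations decay exponentially, so the two spectral densities are analytic, non-negative and not identically zero. Parseval's identity gives $\sigma^2>0$. ∎

For a free rotor $\Lambda_t=O(t)$, so $R(t)\ge\mathrm{const}\;t^{-4}$. More generally, exponential decay requires exponential sensitivity of *both* classical maps. This is a precise weak-coupling form of the indicator proposed in [1]. Golden-rule rates like that in (ii) are familiar from perturbative and semiclassical studies of entanglement production [13].

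### 3.2 Coupled Harper systems

Let $H=H_A+H_B+V$ and $V_0^2=N^{-1}\mathrm{Tr}V^2$. Let $U_t^0$ be the uncoupled propagator. Duhamel's formula gives $\|U_t-U_t^0\|_2\le|t|\,\|V\|_2$, so
$$N^{-1}\mathrm{Re}\,\langle U_t^0,U_t\rangle\ge1-\tfrac12V_0^2t^2 .$$
Since $U_t^0$ is a product, the largest operator Schmidt weight of $U_t$ is at least $|N^{-1}\langle U_t^0,U_t\rangle|^2$. Hence
$$r_2(U_t)\ge1-2V_0^2t^2 .$$
The correlation time is therefore at least of order $1/V_0$, however chaotic the subsystems are. The regular and chaotic Harper systems compared in [1] differ in coupling by a factor of $100$, so this scale also differs by that factor.

## 4. RDM Fluctuations Related to Operator Entanglement

We now prove Theorem 1. Two known ideas guide the argument. Chebyshev polynomials diagonalise Wishart fluctuations and correspond to Wick products [14]. Also, only non-crossing pairings matter for a sum of small independent matrices [15]. We prove the versions needed here directly.

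### Random phases

Let $M_a$ be the $m\times n$ coefficient matrix of $|a\rangle$. Put
$$Y_a=\sqrt{w_a/n}\;M_a,\qquad Y=\sum_az_aY_a,\qquad W=YY^\dagger ,$$
where the $z_a=e^{i\theta_a}$ are independent uniform phases. By the Kronecker–Weyl theorem, time averages of functions of $m\rho$ equal phase averages $\mathbb E$ of functions of $W$. The lag acts as $z_a\mapsto z_ae^{-iE_at}$. This is the only use of non-resonance.

Let $w=\max_aw_a\ge1$, $v^2=w/n$ and $L=\lceil(\ln N)^{9/10}\rceil$. Call a quantity *negligible* if it is $O(N^{-\gamma})$ for some $\gamma(\delta)>0$, and write $\simeq$ for equality up to such a quantity. A factor $(\ln N)^{O(L)}=N^{o(1)}$ preserves negligibility. This covers $w^{O(L)}$, $c^{-L}$, and the numbers of permutations and partitions of $O(L)$ points.

The $M_a$ form an orthonormal basis, so $\sum M_aM_a^\dagger=n$ and $\sum M_a^\dagger M_a=m$. Therefore
$$\|Y_a\|_2\le v,\qquad\sum_a|\langle Y_a,Z\rangle|^2\le v^2\|Z\|_2^2,\qquad\sum_aY_aY_a^\dagger\le w,\qquad\sum_aY_a^\dagger Y_a\le w.\tag{11}$$

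Write $\sum Y_aY_a^\dagger=1+\Delta_A$ and $\sum Y_a^\dagger Y_a=c(1+\Delta_B)$. The partial traces of $N\omega-1$ are $n\Delta_A$ and $m\Delta_B^T$. They are obtained by applying $(N\omega-1)^R$, or its transpose, to a vectorised identity matrix. By (3) this rearranged matrix has operator norm at most $N^{1/2-\delta/4}$. Hence
$$\|\Delta_A\|_2\le\sqrt m\,N^{-\delta/4},\qquad\|\Delta_B\|_2\le\sqrt n\,N^{-\delta/4}.\tag{12}$$

For labels $\mathbf a=(a_1,\dots,a_{2k})$ define
$$\tau(\mathbf a)=\mathrm{Tr}\big(Y_{a_1}Y_{a_2}^\dagger\cdots Y_{a_{2k-1}}Y_{a_{2k}}^\dagger\big).$$
For a partition $\pi$ of the $2k$ positions, let $Z_\pi=m^{-1}\sum\tau(\mathbf a)$, summed over labels that are constant on each block.

**Lemma 1.** *Let $k=O(L)$ and let $\pi$ have no singletons. If $\pi$ is a non-crossing pairing, then $Z_\pi\simeq c^{e(\pi)}$, where $e(\pi)$ counts the pairs whose smaller element is even. Otherwise $|Z_\pi|\le vw^k$.*

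*Proof.* A non-crossing pairing has an adjacent pair. Summing its label inserts $1+\Delta_A$ or $c(1+\Delta_B)$, according to parity. After a cyclic rotation, the term containing $\Delta$ has the form $m^{-1}\mathrm{Tr}(\Delta Z)$. The matrix $Z$ is built from products and nestings of the completely positive maps $\sum Y_a(\cdot)Y_a^\dagger$ and $\sum Y_a^\dagger(\cdot)Y_a$. By (11), its operator norm is at most $w^{k-1}$. The term is negligible by (12), and induction gives the first claim.

For the second claim, contract the $2k$ copies of the tensor $(Y_a)_{ij}$, or its conjugate, one at a time. Sum each index as soon as all copies carrying it have been inserted, and track the Euclidean norm of the partial result.

The first and last copies each contribute $(\sum\|Y_a\|_2^2)^{1/2}=\sqrt m$. By (11), an intermediate copy multiplies the norm by at most:

- $\sqrt w$, if it closes one matrix index and opens the other;
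- $v$, if it neither opens nor closes its label, since it then acts separately for each $a$;
- $v$, if it opens both matrix indices and closes its label, or the reverse.

If some block has at least three elements, use the order $1,\dots,2k$. A middle element of that block supplies a factor $v$.

Otherwise $\pi$ is a pairing with a crossing $p<q<p'<q'$, in which $p$ is paired with $p'$ and $q$ with $q'$. Insert $p$ and then $p'$, which supplies a factor $v$. Next fill the two arcs leading from $p$ and $p'$ towards $q$, and insert $q$. Finally fill the two arcs leading towards $q'$, and insert $q'$. Every intermediate step is of a listed type. ∎

Three consequences will be used.

**Pairing rule.** Require different blocks to carry different labels. By Möbius inversion, this changes $Z_\pi$ by a combination of sums $Z_{\pi'}$ over strictly coarser partitions, with coefficients at most $(2k)!$. Each $\pi'$ has a block of size at least four, so the change is negligible.

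The phase average keeps exactly those label patterns in which every block has equally many odd and even positions. Hence $m^{-1}\mathbb E\,\mathrm{Tr}$ of an alternating product, with prescribed positions required to have distinct labels, is $\simeq\sum c^{e(\pi)}$. The sum is over non-crossing pairings that respect the requirement.

**Moments.** With no such requirement, the sum is the Narayana polynomial. Thus
$$m^{-1}\mathbb E\,\mathrm{Tr}\,W^k\simeq\int x^k\,d\mu_c,\qquad k=O(L),\tag{13}$$
where $\mu_c$ is the Marchenko–Pastur law. With $x=1+c+2\sqrt c\cos\varphi$, it is given by $x\,d\mu_c=\frac2\pi\sin^2\varphi\,d\varphi$.

**Repeated labels.** For $2\le k\le L$,
$$D_k:=\sum_{\mathbf a\text{ not all distinct}}|\tau(\mathbf a)|^2\le\binom{2k}2\,v\,w^{2k}.\tag{14}$$
To see this, fix two positions with equal labels, and use (11) to sum over the label at a third position. The result is at most $v^2mZ_\pi$, where $\pi$ partitions $4k-2$ points and has a block of size four. Now apply Lemma 1 and $v^2m\le w$.

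### Normal modes

Define the monic polynomials
$$\Gamma_k(x)=2c^{k/2}\cos k\varphi,\qquad u_{k-1}(x)=c^{(k-1)/2}\,\frac{\sin k\varphi}{\sin\varphi}.$$
They satisfy $\Gamma_k'=ku_{k-1}$ and $\int xu_{k-1}^2\,d\mu_c=c^{k-1}$, and their coefficients are $e^{O(k)}$. Also define
$$T_k=\sum_{\text{distinct}}z_{a_1}\bar z_{a_2}\cdots\bar z_{a_{2k}}\,\tau(\mathbf a),\qquad Q_k=\sum_{\text{distinct}}z_{a_1}\bar z_{a_2}\cdots z_{a_{2k-1}}\,Y_{a_1}Y_{a_2}^\dagger\cdots Y_{a_{2k-1}}.$$
Each $T_k$ is real and has mean zero.

**Lemma 2.** *For $2\le k\le L$, the variance of $\mathrm{Tr}\,\Gamma_k(W)-T_k$ is negligible.*

*Proof.* We first show that
$$m^{-1}\mathbb E\,\|u_{k-1}(W)Y-Q_k\|_2^2\simeq0.\tag{15}$$
By (13), $m^{-1}\mathbb E\|u_{k-1}(W)Y\|_2^2\simeq c^{k-1}$. In $\mathrm{Tr}\,Q_kQ_k^\dagger$ the pairing rule allows only the fully nested pairing, of weight $c^{k-1}$. In $\mathrm{Tr}\,W^jYQ_k^\dagger$ it allows no pairing for $j<k-1$, and only the nested one for $j=k-1$. Since $u_{k-1}$ is monic, the cross term is also $\simeq c^{k-1}$. Expanding the square proves (15).

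Let $Q_k^{(a)}$ be the part of $Q_k$ that omits the label $a$. Differentiation gives
$$\partial_{\theta_a}\mathrm{Tr}f(W)=-2\,\mathrm{Im}\langle f'(W)Y,z_aY_a\rangle,\qquad\partial_{\theta_a}T_k=-2k\,\mathrm{Im}\langle Q_k^{(a)},z_aY_a\rangle.\tag{16}$$
The Poincaré inequality on the torus states that $\mathrm{Var}\,X\le\sum_a\mathbb E(\partial_{\theta_a}X)^2$. With (11), it bounds the variance in question by
$$8k^2\Big[v^2\,\mathbb E\|u_{k-1}(W)Y-Q_k\|_2^2+\sum_a\mathbb E\big|\langle Q_k-Q_k^{(a)},Y_a\rangle\big|^2\Big].$$
The first term is negligible by (15). The second involves only traces $\tau$ with a repeated label, and each monomial in the phases arises from at most $(2k)!$ tuples. It is therefore at most $(2k)!\,D_k$, which is negligible. ∎

We shall use the following *pair bound*. Consider a closed tensor network in which every index joins two different tensors. Its modulus is at most the norm of any one pair, contracted over their shared indices, times the norms of the remaining tensors. This follows by repeated use of the Cauchy–Schwarz inequality.

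**Lemma 3.** *For $2\le k,l\le L$ and $s\in\{0,t\}$,*
$$\mathbb E\big[T_l(z)\,T_k(ze^{-iEs})\big]\simeq\delta_{kl}\,k\,c^k\,r_k(U_s).$$

*Proof.* For $k\ne l$ the two polynomials have no monomial in common. For $k=l$ the average equals
$$\sum_\sigma\ \sum_{\mathbf a\text{ distinct}}\tau(\mathbf a)\,\overline{\tau(\mathbf a\circ\sigma)}\;e^{-is(E_{a_1}-E_{a_2}+\dots-E_{a_{2k}})},$$
where $\sigma$ runs over the permutations of positions that preserve parity. Dropping distinctness costs at most $(k!)^2D_k$.

Summing the label at an odd position now produces the tensor
$$K_{ij,i'j'}=\sum_ae^{-iE_as}(Y_a)_{ij}\overline{(Y_a)_{i'j'}},\qquad\text{that is,}\quad K=m\,\omega\,U_s .$$
An even position produces $\bar K$. The unprimed indices join these $2k$ tensors in one cycle. The primed indices join them in a second cycle, determined by $\sigma$. Since $2k\ge4$, two tensors share at most one index of each kind.

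We have $KK^\dagger=K^\dagger K\le v^4$, so $\|K\|_2\le w$. Suppose that two tensors share exactly one index. Their contraction has the same norm as a partial trace of $KK^\dagger$, which is at most $v^4n^{3/2}=w^2n^{-1/2}$. By the pair bound, the network is then negligible.

So only those $\sigma$ survive for which the two cycles coincide. These are the parity-preserving symmetries of the $2k$-gon:

- Each of the $k$ rotations groups the indices as $(ii')(jj')$ and gives $\mathrm{Tr}(K^RK^{R\dagger})^k$.
- Each of the $k$ reflections groups them as $(ij')(i'j)$ and gives $\mathrm{Tr}(K^\Gamma K^{\Gamma\dagger})^k$.

The total is $kc^kr_k(N\omega U_s)$. By (2) and (3), $r_k(N\omega U_s)\simeq r_k(U_s)$. ∎

A polynomial $P$ equals a constant plus $\sum_{k\ge1}c^{-k/2}\hat P_k\Gamma_k$. Also $\mathrm{Tr}\,\Gamma_1(W)$ is constant, because $\mathrm{Tr}\,W=m$. Lemmas 2 and 3 therefore prove (4), with negligible error, for every polynomial of degree at most $L$ whose coefficients $\hat P_k$ are bounded.

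### The von Neumann entropy

Take $f(x)=x\ln x-x$. The linear term does not affect (4), and $f'=\ln x$.

Put $\sqrt x=3\cos\vartheta$ on $[0,9]$. The Fourier series of $\ln\cos^2\vartheta$ gives
$$\sqrt x\,\ln x=\big(1+\ln\tfrac94\big)\sqrt x+3\sum_{j\ge1}\frac{(-1)^{j-1}}{j(j+1)}\cos(2j+1)\vartheta .$$
Keeping the terms $j<L$ gives $\sqrt x\,P'(x)$ for a polynomial $P$ of degree $L$. Let $h=f-P$.

On $[0,9]$, summing the tail absolutely gives $|\sqrt x\,h'|\le3/L$. Summation by parts gives $|\sqrt x\,h'|\le9/(L^2\sqrt x)$, since partial sums of $(-e^{2i\vartheta})^j$ are bounded by $1/\cos\vartheta$. Use the first bound for $x\le1/L$ and the second for $1/L\le x\le9$.

For $y\ge1$, the Chebyshev polynomial of degree $l$ is at most $(2y)^l$. So $xh'^2\le C(4x/9)^{2L}$ for $x>9$. Together these bounds give, for all $x\ge0$,
$$xh'(x)^2\le C\left[L^{-3}+L^{-2}(1-x/9)^{2L}+16^L(x/9)^{6L}\right].\tag{17}$$

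The law $\mu_c$ is supported in $[0,4]$ and has density at most $1/(\pi c\sqrt x)$. Since $16(4/9)^6<1$, the right side of (17) has $\mu_c$-integral $O(L^{-5/2})$. It is a polynomial of degree $6L$ with coefficients $e^{O(L)}$, so (13) transfers this bound to $W$.

The function $y\mapsto h(y^2)$ is $C^1$, so (16) applies to $h$. The Poincaré inequality then gives
$$\mathrm{Var}\,\mathrm{Tr}\,h(W)\le4v^2\,\mathbb E\,\mathrm{Tr}\,Wh'(W)^2=O(wL^{-5/2})=O\big((\ln N)^{-1/4}\big).$$
By Parseval's identity, also $\sum k^2\hat h_k^2=c\int xh'^2\,d\mu_c=O(L^{-5/2})$.

Hence $\sum k\hat P_k^2=O(1)$, formula (4) holds for $P$, and $\mathrm{Var}\,\mathrm{Tr}P(W)=O(1)$. By the Cauchy–Schwarz inequality, replacing $P$ by $f$ changes each side of (4) by $O((\ln N)^{-1/8})$. This proves Theorem 1. ∎

## 5. Random Initial States

Let $\tau_0(\mathbf a)=\mathrm{Tr}(M_{a_1}M_{a_2}^\dagger M_{a_3}M_{a_4}^\dagger)$ and $\nu(\mathbf a)=N^{-2}|\tau_0(\mathbf a)|^2$. By completeness of the $M_a$, summing $|\tau_0|^2$ over any three labels gives $N$. So $\nu$ is a probability distribution under which each label is uniform.

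**Lemma 4.** *Let $K=\sum_a\kappa_a|a\rangle\langle a|$, where the $\kappa_a$ are random with $\mathbb E|\kappa_a|^4=O(1)$. Then*
$$\mathbb E\,r_2(K)\le2\sum_{\mathbf a\text{ distinct}}\nu(\mathbf a)\,\big|\mathbb E\,\kappa_{a_1}\bar\kappa_{a_2}\kappa_{a_3}\bar\kappa_{a_4}\big|+O(N^{-1/4}).$$

*Proof.* Let $\mathbf a'$ be $\mathbf a$ with $a_2$ and $a_4$ exchanged. Expanding (1) gives
$$r_2(K)=N^{-2}\sum_{\mathbf a}\kappa_{a_1}\bar\kappa_{a_2}\kappa_{a_3}\bar\kappa_{a_4}\;\tau_0(\mathbf a)\,\overline{\big[\tau_0(\mathbf a)+\tau_0(\mathbf a')\big]}.$$
Use $2|\tau_0(\mathbf a)\tau_0(\mathbf a')|\le|\tau_0(\mathbf a)|^2+|\tau_0(\mathbf a')|^2$. Estimate (14), with all $w_a=1$, shows that tuples with a repeated label have $\nu$-measure $O(n^{-1/2})=O(N^{-1/4})$. ∎

*Proof of Theorem 2.* For a Haar vector in dimension $d$,
$$\mathbb E\,(|\psi\rangle\langle\psi|)^{\otimes l}=\frac{\sum_{\pi\in S_l}\pi}{d(d+1)\cdots(d+l-1)}.\tag{18}$$
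In both cases this gives $\mathbb E\,w_a^l\le(l!)^2$. Take $l=\lceil2\ln N\rceil$. Markov's inequality gives $\Pr(w_a>el^2)\le N^{-2}$. A union bound proves the first part of (3) with probability at least $1-1/N$.

For the second part, apply Lemma 4 with $\kappa_a=(w_a-1)e^{-iE_as}$. Consider $l\le4$ distinct labels. In case (a), (18) gives $\mathbb E\prod w_{a_i}=1+O(1/N)$. In case (b) it gives
$$\mathbb E\prod_iw_{a_i}=\big(1+O(1/m)\big)\sum_{\pi,\sigma\in S_l}\langle a_1\dots a_l|\,\pi_A\otimes\sigma_B\,|a_1\dots a_l\rangle .$$
The terms with $\pi=\sigma$ sum to $1$, by orthogonality. If $\pi\ne\sigma$, some ket and bra share exactly one index. The pair bound then limits the term by $\|M_{a_j}^\dagger M_{a_i}\|_2\le(\epsilon_{a_i}\epsilon_{a_j})^{1/4}$.

Expanding the product, $\mathbb E\prod_{i=1}^4(w_{a_i}-1)$ is $O(1/N)$ in case (a) and $O(\sum_i\epsilon_{a_i}^{1/2})$ in case (b). Here we used $\epsilon_a\ge1/m\ge N^{-1/2}$. Since $\nu$ has uniform marginals, $\mathbb E\,r_2((N\omega-1)U_s)$ is $O(N^{-1/4})$ in case (a) and $O(\bar\epsilon^{1/2})$ in case (b). Both are $O(N^{-2\delta})$, and Markov's inequality finishes the proof. ∎

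*Proof of Theorem 3.* In an eigenbasis of $U$, the phases of $\psi$ are independent and uniform given the weights $(w_a)$. Write $S=S_{VN}$, and let a subscript $z$ denote averaging over these phases. Then
$$\mathrm{Cov}\big(S(\psi),S(U\psi)\big)=\mathbb E\,\mathrm{Cov}_z\big(S(\psi),S(U\psi)\big)+\mathrm{Var}\,\mathbb E_zS .$$
Let $\Omega$ be the event (3), with $U_t=U$. It has probability $1-O(N^{-1/8})$. On $\Omega$, Section 4 shows that $n^2\mathrm{Cov}_z$ equals the right side of (7). It also gives $n^2\mathrm{Var}_zS=\frac12-\frac c4+O(\eta_N)$ there, with $\eta_N=(\ln N)^{-1/8}$.

The total variance is known exactly [5]. With $\psi_1$ the trigamma function,
$$\mathrm{Var}\,S=-\psi_1(N+1)+\frac{m+n}{N+1}\psi_1(n)-\frac{(m+1)(m+2n+1)}{4n^2(N+1)}=\frac{\frac12-\frac c4+O(1/n)}{n^2}.$$
Subtracting the contribution of $\Omega$ leaves
$$n^2\,\mathbb E\big[1_{\Omega^c}\mathrm{Var}_zS\big]+n^2\,\mathrm{Var}\,\mathbb E_zS=O(\eta_N).$$
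Both terms are non-negative, and $|\mathrm{Cov}_z|\le\mathrm{Var}_zS$. This proves (7).

For (8), let $\mathsf S_A,\mathsf S_B$ exchange the indicated subsystems between two copies. Put
$$\Pi=\tfrac12(1+\mathsf S_A\mathsf S_B),\qquad J=\Pi\Big(\mathsf S_A-\frac{m+n}{N+1}\Big),\qquad J'=U^{\dagger\otimes2}JU^{\otimes2}.$$
The centred purity is $\langle\psi^{\otimes2}|J|\psi^{\otimes2}\rangle$. The partial trace of $J$ over one copy is traceless and commutes with all local unitaries, so it vanishes.

Consequently, in (18) with $l=4$, only the four permutations sending $\{1,2\}$ to $\{3,4\}$ contribute. Each gives
$$\mathrm{Tr}\,JJ'=\frac{N^2}2\,r_2(U)-\frac{N(m+n)^2}{2(N+1)},$$
which proves (8). ∎

## 6. Hybrid Hamiltonians

To separate the roles of eigenvalues and eigenvectors, ref. [1] combined the spectrum of one Hamiltonian with the eigenbasis of another. This construction is solvable when the two are matched at random. Let $\chi(t)=N^{-1}\sum_ae^{-iE_at}$.

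**Proposition 2.** *Attach any given levels to any given orthonormal basis by a uniformly random permutation. Then, for $k\ge2$ and uniformly in $t$,*
$$\mathbb E\,\big|r_k(U_t)-|\chi(t)|^{2k}\big|=O(kN^{-1/16}).$$

*Proof.* Apply Lemma 4 to $K=U_t-\chi(t)$. Its eigenvalues are bounded by $2$ and sum to zero. The unrestricted sum of $\kappa_{a_1}\bar\kappa_{a_2}\kappa_{a_3}\bar\kappa_{a_4}$ therefore vanishes, and its average over distinct labels is $O(1/N)$. Thus $\mathbb E\,r_2(K)=O(N^{-1/4})$. Now use (2) and $r_k(\chi\cdot1)=|\chi|^{2k}(1+N^{1-k})$. ∎

The appearance of $\chi$ agrees with ensemble calculations of operator entanglement for random Hamiltonians [16]. Since $\sum kg_k$ is bounded, the proposition may be inserted in (6) and (7). For $m=n$ the normalised autocorrelations are, to leading order,
$$S_L:\ \ |\chi(t)|^4,\qquad\qquad S_{VN}:\ \ \sum_{k\ge2}\frac{16\,|\chi(t)|^{2k}}{k(k^2-1)^2}.\tag{19}$$

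Consider the Gaussian orthogonal ensemble with limiting spectrum $[-2,2]$, the Gaussian version of the chaotic prototype in [1]. Its eigenbasis is Haar distributed and independent of the levels. The spectrum is almost surely non-resonant, and $\mathbb E\,\bar\epsilon=O(1/m)$. So (19) holds in probability along one trajectory from a random product state, with $\chi(t)\to J_1(2t)/t$. In particular, the linear entropy has limiting autocorrelation $[J_1(2t)/t]^4$, whose envelope decays as $t^{-6}$.

Now keep the eigenvectors, but draw the levels independently from the semicircle law. The spacings become Poissonian, while $\chi$ has the same limit. *The limiting autocorrelations are identical.*

This insensitivity is general. For any eigenbasis, moving the levels by a root mean square amount $\Delta$ changes $r_k(U_t)$ by at most $6k|t|\Delta$, by (2). Rearrangements with $\Delta\to0$ are therefore invisible at fixed lag. The importance that [1] gives to the distribution of all energy intervals is confirmed, since $|\chi|^2$ is its Fourier transform. The further attribution of the decay to the Wigner spacing law does not hold in this limit.

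## 7. Concluding Remarks

The mean purity at time $t$ after a quench from a random product state is $[Nr_2(U_t)+m+n]/[(m+1)(n+1)]$ [10]. Equation (5) is therefore a regression law of Onsager type. Spontaneous purity fluctuations, of size $1/N$, lose their correlation along the same curve on which the purity relaxes from one. By (4), each higher moment $r_k$ can be read from the same trajectory, through the mode $\mathrm{Tr}\,\Gamma_k(m\rho)$.

The results have limits. The errors are additive, so tails smaller than the error are described only by the exact formula (8). Condition (3) describes states spread over the whole spectrum, and finite temperature is not covered. We have not verified non-resonance for any particular rotor or Harper system; for these, Theorem 3 is the unconditional statement. Finally, the classical picture of Section 3.1 takes $\hbar\to0$ before $t\to\infty$, at a coupling of order $\hbar$. At stronger coupling the laws (5)–(8) remain valid under the stated hypotheses, but $r_k(U_t)$ must be found by other means.
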